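\documentclass[a4paper,11pt]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\disc}{disc}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\normF}[1]{\lVert #1\rVert_F}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\bfseries A short proof that graphs far from Tur\'an graphs\\ have large positive discrepancy}
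\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu and Zhou, and independently Yip, proved the conjecture of R\"aty, Sudakov and Tomon that an $n$-vertex graph at edit distance at least $\eps n^2$ from every Tur\'an graph has positive discrepancy at least $c_\eps n^{5/4}$. We give a short proof that relies only on textbook linear algebra. In place of the iterated eigenvalue recursions of the earlier proofs, it uses one inequality at one extremal rank. The bound $c'_\eps n^{1/4}$ for the second eigenvalue of regular graphs follows.

\smallskip
\noindent\textbf{Keywords:} positive discrepancy, Tur\'an graph, least eigenvalue, Hadamard product
\end{abstract}

\section{Introduction}

We consider only finite simple graphs. If $G$ has $n\ge2$ vertices and $e(G)$ edges, its density is $p=e(G)/\binom n2$ and its \emph{positive discrepancy} is
\[
\disc^+(G)=\max_{U\subseteq V(G)}\disc_G(U),\qquad\text{where}\quad \disc_G(U)=e(G[U])-p\binom{|U|}{2}.
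\]
For $1\le r\le n$, the \emph{Tur\'an graph} $T_r(n)$ is the complete $r$-partite graph with parts of order $\lfloor n/r\rfloor$ or $\lceil n/r\rceil$. The empty and the complete graph are included. We call $G$ \emph{$\eps$-far from every Tur\'an graph} if at least $\eps n^2$ additions and deletions of edges are needed to make it isomorphic to any $T_r(n)$. The adjacency eigenvalues of $G$ are $\lambda_1(G)\ge\dots\ge\lambda_n(G)$.

For densities below $1/2$, R\"aty, Sudakov and Tomon proved the first two of the following bounds, and Janzer, Tomon and Yip proved the third.

\begin{thm}[\cite{RST,JTY}]
A graph $G$ of order $n$ and average degree $d$ satisfies
\[
\disc^+(G)=\begin{cases}
\Omega(d^{1/2}n)&\text{if }1\le d\le n^{2/3},\\
\Omega(n^2/d)&\text{if }n^{2/3}\le d\le n^{3/4},\\
\Omega_\eps(d^{1/3}n)&\text{if }n^{3/4}\le d\le(\frac12-\eps)n.
\end{cases}
\]
\end{thm}

At higher densities the Tur\'an graphs, whose positive discrepancy is $O(n)$, must be excluded. Two conjectures in \cite[Section~8]{RST} predict that they are the only obstruction.

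\begin{conj}\label{c1}
Graphs that are $\eps$-far from every Tur\'an graph satisfy $\disc^+(G)=\Omega_\eps(n^{5/4})$.
\end{conj}

\begin{conj}\label{c2}
Regular graphs that are $\eps$-far from every Tur\'an graph satisfy $\lambda_2(G)=\Omega_\eps(n^{1/4})$.
\end{conj}

Zhang \cite{Zhang} and Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ} obtained Conjecture~\ref{c2} up to a factor $n^{o(1)}$. The main tool in \cite{JMTZ} is a quadratic recursion for sums of large eigenvalues. Janzer, Tomon and Yip \cite{JTY} found an elementary way to pass from eigenvalues to discrepancy, and deduced Conjecture~\ref{c1} up to the same factor. The sharp statements have two independent proofs. Xu and Zhou \cite{XZ} interleave the quadratic recursion with a cubic one, while controlling an error matrix that comes from semidefinite rounding. Yip \cite{Yip} extends the recursion to every integer exponent and then applies \cite{JTY}. We give a simpler proof of their results.

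\begin{thm}[\cite{XZ,Yip}]\label{thm:main}
Given $\eps>0$, there is $c>0$ such that $\disc^+(G)\ge cn^{5/4}$ whenever $G$ has $n$ vertices and is $\eps$-far from every Tur\'an graph.
\end{thm}

\begin{cor}\label{cor:main}
Given $\eps>0$, there is $c'>0$ such that $\lambda_2(G)\ge c'n^{1/4}$ whenever $G$ is regular, has $n$ vertices and is $\eps$-far from every Tur\'an graph.
\end{cor}

Both statements hold for all $n$. Their exponents are optimal by a construction of de Caen \cite{Ca}; see \cite[Section~8]{RST}. We do not track the dependence of $c$ on $\eps$.

As in \cite{Zhang,JMTZ}, we use Hadamard products to approximate the adjacency matrix by a positive semidefinite matrix of bounded rank. Two steps are done differently. First, we do not iterate a recursion. We compare the sums of the $m$ and the $km$ largest eigenvalues of a suitable principal submatrix, at the single value of $m$ where the first sum is largest relative to $m^{2/5}$ (Proposition~\ref{prop:lowrank}). The comparison is a relative of \cite[Lemma~6.3]{JMTZ}. Like Yip's recursion, it involves only the square of the least eigenvalue, and no higher power. Second, we need neither the partition lemma of \cite{JMTZ} nor the reduced graph used in \cite{XZ}. Almost all Gram vectors of the approximation have length at most $1.1$, and three such vectors cannot represent an induced path (Lemma~\ref{lem:paths}). The other steps are known, including the transfer principle of \cite{JTY}. We credit each where it occurs and prove it in a few lines.

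Section~\ref{sec:prelim} fixes notation and recalls some linear algebra. Section~\ref{sec:cliques} shows that a graph with least eigenvalue $-o(n^{1/4})$ is close to a union of cliques, and that these cliques can be balanced if the graph is dense and nearly regular. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Preliminaries}\label{sec:prelim}

For a graph $G$, we write $A(G)$ for the adjacency matrix, $\overline G$ for the complement and $d(G)$ for the average degree. A vertex $v$ has degree $d_G(v)$ and closed neighborhood $N[v]$. The number of vertex triples that induce the path $P_3$ is $p_3(G)$.

A \emph{union of cliques} is a graph whose components are complete, or equivalently a graph with $p_3=0$. It is \emph{balanced} if its complement is a Tur\'an graph. Let $\ed_c(G)$ and $\ed_{bc}(G)$ be the least numbers of edge changes that make $G$ a union of cliques and a balanced union of cliques, respectively. The symbol $o(\cdot)$ always refers to a sequence of graphs whose order $n$ tends to infinity.

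The symbols $I$, $J$ and $\one$ stand for the identity matrix, the all-ones matrix and the all-ones vector, and $\one_U$ is the indicator vector of $U$. All matrices are real and symmetric. We write $Z[U]$ for a principal submatrix, $\normF{Z}$ for the Frobenius norm and $X\circ Z$ for the entrywise (Hadamard) product. The relation $X\preceq Z$ means that $Z-X$ is positive semidefinite.

For $Z\succeq0$ and a positive integer $k$, let $Z_{(k)}$ be obtained by keeping the terms of the $k$ largest eigenvalues in a spectral decomposition of $Z$. If $k$ exceeds the order of $Z$, then $Z_{(k)}=Z$. Thus
\[
0\preceq Z_{(k)}\preceq Z,\qquad \rank Z_{(k)}\le k,
\]
and $S_k(Z):=\tr Z_{(k)}$ is the sum of these eigenvalues. The next two lemmas are standard.

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item[(a)] If $0\preceq X\preceq Q$ and $0\preceq Z\preceq Q$, then $0\preceq X\circ Z\preceq Q\circ Q$ and $\rank(X\circ Z)\le\rank X\cdot\rank Z$.
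\item[(b)] If $Q\succeq0$, $t\ge0$, $0\preceq Z\preceq Q+tI$ and $\rank Z\le k$, then $\tr Z\le S_k(Q)+kt$.
\end{enumerate}
\end{lemma}
\begin{proof}
The identity $(xx^\top)\circ(zz^\top)=(x\circ z)(x\circ z)^\top$ gives the rank bound. It also gives Schur's theorem that $\circ$ preserves positive semidefiniteness, and (a) follows since $Q\circ Q-X\circ Z=(Q-X)\circ Q+X\circ(Q-Z)$. For (b), the min-max principle \cite[Chapter~4]{HJ} shows that the $i$th largest eigenvalue of $Z$ exceeds that of $Q$ by at most $t$.
\end{proof}

\begin{lemma}\label{lem:regular}
If $G$ is regular of order $n$ and is not a Tur\'an graph, then $\disc^+(G)\le2n\lambda_2(G)$.
\end{lemma}
\begin{proof}
A regular union of cliques is balanced, so $\overline G$ contains an induced $P_3$. By interlacing, $-1-\lambda_2(G)=\lambda_n(\overline G)\le-\sqrt2$, and hence $\lambda_2(G)>1/3$. The matrix $M=A(G)-p(J-I)$ has eigenvalues $0$ and $\lambda_i(G)+p$ for $i\ge2$. Therefore $\disc_G(U)=\frac12\one_U^\top M\one_U\le\frac n2(\lambda_2(G)+1)\le2n\lambda_2(G)$ for every $U$.
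\end{proof}

\section{Editing graphs into unions of cliques}\label{sec:cliques}

We first find a nearby union of cliques under a hypothesis on the least eigenvalue. We then use the degrees to balance it.

\subsection{A structural theorem via the least eigenvalue}

In this subsection, $H$ is a graph of order $n$, and $s>0$ satisfies $\lambda_n(H)\ge-s$. Put
\[
P=A(H)+sI\succeq0.
\]
A good approximation of $P$ by a matrix of bounded rank leaves room for few induced paths.

\begin{lemma}\label{lem:paths}
For each positive integer $r$ there is a constant $C_r$, depending only on $r$, such that if $0\preceq X\preceq P$ and $\rank X\le r$, then
\[
p_3(H)\le200\,n\normF{P-X}^2+C_r\,sn^2.
\]
\end{lemma}
\begin{proof}
Write $X_{ij}=\ip{x_i}{x_j}$ with $x_i\in\R^r$, and call a vertex $i$ \emph{long} if $\norm{x_i}>1.1$. For a unit vector $w\in\R^r$, let $T$ be the set of vertices $i$ with $\ip{x_i}{w}>1.05$. Then
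\[
1.05^2\,|T|^2\le\Bigl\lVert\sum_{i\in T}x_i\Bigr\rVert^2=\one_T^\top X\one_T\le\one_T^\top P\one_T\le|T|^2+s|T|,
\]
so $|T|\le10s$. By compactness, finitely many of the half-spaces $\{x:\ip{x}{w}>1.05\}$ cover the sphere of radius $1.1$ in $\R^r$. They then cover everything outside this sphere as well. Hence there are at most $C_rs$ long vertices, and they lie in at most $C_rsn^2$ triples.

Call a pair $\{i,j\}$ \emph{bad} if $|P_{ij}-X_{ij}|>1/20$. There are at most $200\normF{P-X}^2$ bad pairs, and each lies in at most $n$ triples. Finally, every induced path $ijk$ contains a long vertex or a bad pair. Otherwise $X_{ij},X_{jk}\ge0.95$ and $X_{ik}\le0.05$, which gives
\[
\norm{x_i-x_j+x_k}^2\le3\cdot1.21-2(0.95+0.95-0.05)<0.\qedhere
\]
\end{proof}

The next lemma is a form of the removal lemma for induced $P_3$ of Alon and Shapira \cite{AS}; compare \cite[Lemma~3.2]{XZ}. We prove it with the random pivots of Ailon, Charikar and Newman \cite{ACN}.

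\begin{lemma}\label{lem:editing}
For every positive integer $\ell$, we have $\ed_c(H)\le n^2/\ell+3\ell\,p_3(H)/n$.
\end{lemma}
\begin{proof}
Choose vertices $v_1,\dots,v_\ell$ independently and uniformly. Put a vertex $u$ in class $i$ if $i$ is the least index with $v_i\in N[u]$, and in a class of its own if there is no such index. Edit $H$ so that the classes become its components and are complete.

Suppose that the pair $uw$ is changed. If $N[u]\cup N[w]$ contains some $v_i$, then the first such vertex induces a $P_3$ with $u$ and $w$. Indeed, either it lies in both neighborhoods and $uw$ was added, or it lies in exactly one and $uw$ was deleted. The expected number of such pairs is at most $\ell\cdot3p_3(H)/n$. Otherwise $uw$ is an edge and $N[u]$ contains no $v_i$. The expected number of these pairs is at most $\sum_u d_H(u)e^{-\ell d_H(u)/n}\le n^2/\ell$.
\end{proof}

The following proposition supplies the approximation, and is the main step of the proof.

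\begin{prop}\label{prop:lowrank}
For every positive integer $r$,
\[
\normF{P-P_{(r)}}^2\le\Bigl(80\,r^{-1/5}+113\,\frac{s^2}{\sqrt n}\Bigr)n^2.
\]
\end{prop}
\begin{proof}
Fix $k\ge1$ and put $b=S_k(P)/(2n)$. We claim that
\begin{equation}\label{eq:claim}
b\le2\max\bigl\{k^{2/5},\ s(k^2/n)^{2/7}\bigr\}.
\end{equation}
We may assume that $b>2k^{2/5}$. Let
\[
X=P_{(k)},\qquad U=\{i:X_{ii}\ge b\},\qquad Q=P[U],\qquad f(m)=S_m(Q)/n\quad(m\ge1).
\]
Since $\tr X=2bn$, we have $\tr X[U]\ge bn$. As $0\preceq X[U]\preceq Q$ and $\rank X[U]\le k$, Lemma~\ref{lem:linear}(b) gives $f(k)\ge b$. Also $f(m)\le\tr Q/n\le s$ for all $m$.

The off-diagonal entries of $Q$ are $0$ or $1$, so $Q\circ Q\preceq Q+s^2I$. By Lemma~\ref{lem:linear}(a), the matrix $Z=X[U]\circ Q_{(m)}$ has rank at most $km$ and satisfies $0\preceq Z\preceq Q+s^2I$. The definition of $U$ gives $\tr Z\ge b\tr Q_{(m)}=bnf(m)$. Thus Lemma~\ref{lem:linear}(b) yields
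\begin{equation}\label{eq:growth}
b\,f(m)\le f(km)+\frac{kms^2}{n}.
\end{equation}

Now choose the positive integer $m$ that maximizes $f(m)/m^{2/5}$; one exists because $f$ is positive and bounded. Comparing $m$ with $km$ and with $k$, we obtain
\[
f(km)\le k^{2/5}f(m)\le\frac b2f(m)\qquad\text{and}\qquad m\le k\Bigl(\frac{f(m)}{b}\Bigr)^{5/2}.
\]
Substituting both bounds into \eqref{eq:growth} and rearranging gives
\[
b^{7/2}\le\frac{2k^2s^2f(m)^{3/2}}{n}\le\frac{2k^2s^{7/2}}{n},
\]
which proves \eqref{eq:claim}.

Let $\mu_1\ge\dots\ge\mu_n\ge0$ be the eigenvalues of $P/n$, so that $\normF{P-P_{(r)}}^2=n^2\sum_{k>r}\mu_k^2$. Since $\mu_k\le S_k(P)/(kn)$, the claim gives
\[
\sum_{r<k\le\sqrt n}\mu_k^2\le16\sum_{k>r}k^{-6/5}+16s^2n^{-4/7}\sum_{k\le\sqrt n}k^{-6/7}\le80\,r^{-1/5}+112\,\frac{s^2}{\sqrt n}.
\]
The $\mu_k$ have sum $s$. Hence $\mu_k\le s/\sqrt n$ for $k>\sqrt n$, and $\sum_{k>\sqrt n}\mu_k^2\le s^2/\sqrt n$.
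\end{proof}

Together, these statements give the least eigenvalue theorem of \cite{XZ,Yip}.

\begin{thm}\label{thm:structure}
If a sequence of graphs $H$ satisfies $\lambda_n(H)\ge-s$ with $0<s=o(n^{1/4})$, then $\ed_c(H)=o(n^2)$.
\end{thm}
\begin{proof}
Fix $r$. Lemma~\ref{lem:paths} with $X=P_{(r)}$ and Proposition~\ref{prop:lowrank} give $p_3(H)\le(16000\,r^{-1/5}+o(1))n^3$. As $r$ is arbitrary, $p_3(H)=o(n^3)$. Lemma~\ref{lem:editing} now gives $\ed_c(H)\le(1/\ell+o(1))n^2$ for every fixed $\ell$.
\end{proof}

\subsection{Balancing the cliques}

We need only a qualitative form of \cite[Lemma~3.6]{XZ}.

\begin{lemma}\label{lem:balance}
Fix $\eps>0$. Suppose that a sequence of graphs $H$ with average degree $d\ge\eps n$ satisfies $\ed_c(H)=o(n^2)$ and $\sum_v|d_H(v)-d|=o(n^2)$. Then $\ed_{bc}(H)=o(n^2)$.
\end{lemma}
\begin{proof}
Turn $H$ into a union of cliques, of orders $a_1,a_2,\dots$, by $o(n^2)$ changes. Each change alters two degrees by one, so $\sum_ia_i|a_i-d|=o(n^2)$. Hence the cliques of order at most $d/2$ cover $o(n)$ vertices. The remaining cliques, say $r$ of them, have order $d+o(n)$ each, and $r\le2/\eps$. It follows that $rd=n+o(n)$, so each of them has order $n/r+o(n)$. Moving $o(n)$ vertices therefore produces a balanced union of $r$ cliques, at the cost of $o(n^2)$ further changes.
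\end{proof}

\section{From positive discrepancy to Tur\'an graphs}\label{sec:main}

From now on, $G$ has order $n\ge2$ and density $p$, and we put $D=\disc^+(G)$ and $M=A(G)-p(J-I)$. The entries of $M$ lie in $[-1,1]$, and $\one^\top M\one=0$.

\subsection{Two consequences of small discrepancy}

Given $x\in[0,1]^n$, form a random set $U$ by taking each vertex $i$ independently with probability $x_i$. Then $x^\top Mx=2\,\mathbb E\disc_G(U)\le2D$. Adding this inequality for the two vectors $x=(\one\pm y)/2$ gives, as in \cite[Claim~4.1]{RST},
\begin{equation}\label{eq:cube}
y^\top My\le8D\qquad\text{for all }y\in[-1,1]^n.
\end{equation}
The first consequence is near-regularity, proved by the same perturbation as \cite[Lemma~4.1]{XZ}.

\begin{lemma}\label{lem:degrees}
If $0<h\le1/2$, then $\sum_v|d_G(v)-d(G)|\le8D/h+hn^2$.
\end{lemma}
\begin{proof}
The entries of $M\one$ are $d_G(v)-d(G)$, so the sum equals $z^\top M\one$ for some $z\in\{-1,1\}^n$. Taking $y=(1-h)\one+hz$ in \eqref{eq:cube}, we get
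\[
8D\ge2h(1-h)\,z^\top M\one+h^2z^\top Mz\ge h\,z^\top M\one-h^2n^2.\qedhere
\]
\end{proof}

The second is the transfer principle of Janzer, Tomon and Yip \cite[Theorem~1.9]{JTY}. The proof below is their argument, phrased as a maximization.

\begin{lemma}\label{lem:transfer}
For every $t>0$ there is a set $W\subseteq V(G)$ with $|W|\ge n-8D/t$ and $M[W]\preceq tI$.
\end{lemma}
\begin{proof}
Let $y$ maximize $\phi(y)=y^\top(M-tI)y$ on $[-1,1]^n$, and let $W=\{i:|y_i|<1\}$. Since $\phi(y)\ge\phi(0)=0$, inequality \eqref{eq:cube} gives $t(n-|W|)\le t\norm{y}^2\le y^\top My\le8D$. If $w$ is a sufficiently short vector supported on $W$, then $y\pm w\in[-1,1]^n$, and so $2\phi(w)=\phi(y+w)+\phi(y-w)-2\phi(y)\le0$. Hence $M[W]\preceq tI$.
\end{proof}

\subsection{Proofs of the theorem and its corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails for some $\eps>0$. Then there is a sequence of graphs $G$, each $\eps$-far from every Tur\'an graph, along which $D/n^{5/4}\to0$. Both $G$ and $\overline G$ have at least $\eps n^2$ edges. Taking $U$ to be an edge of $G$ shows that $D\ge1-p\ge2\eps$, so $n\to\infty$.

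Let $t=D^{1/2}n^{-3/8}$. Then $t=o(n^{1/4})$ and $D/t=o(n)$, so Lemma~\ref{lem:transfer} gives a set $W$ of $n-o(n)$ vertices with $M[W]\preceq tI$. The graph $H=\overline G[W]$ satisfies
\[
A(H)+(t+1)I=(tI-M[W])+(1-p)J+pI\succeq0.
\]
Theorem~\ref{thm:structure} with $s=t+1$ gives $\ed_c(H)=o(n^2)$. Isolating the vertices outside $W$, we get $\ed_c(\overline G)=o(n^2)$.

By Lemma~\ref{lem:degrees} with $h=n^{-1/4}$,
\[
\sum_v|d_{\overline G}(v)-d(\overline G)|=\sum_v|d_G(v)-d(G)|=o(n^2).
\]
Since $d(\overline G)\ge2\eps n$, Lemma~\ref{lem:balance} gives $\ed_{bc}(\overline G)=o(n^2)$. Thus $o(n^2)$ edge changes turn $G$ into a Tur\'an graph, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Theorem~\ref{thm:main} and Lemma~\ref{lem:regular} give $cn^{5/4}\le\disc^+(G)\le2n\lambda_2(G)$, so we may take $c'=c/2$.
\end{proof}

\section*{Declaration on the use of AI}

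This paper was written by Claude, an AI system.

\end{document}
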